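\documentclass[10pt]{amsart}
\usepackage{a4,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\re{\operatorname{Re}}

\begin{document}

\title[A ratio limit criterion for amenability]{A ratio limit criterion for amenability and a ratio limit theorem for divergent random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the convergence of $\mu^{*n}(g)/\mu^{*n}(e)$ on arbitrary countable groups. Ratio limit theorems of Avez and of Dougall and Sharp cover amenable groups, and we prove a converse. A group $G$ is amenable if and only if the ratios converge for all symmetric non-negative weights on $G$ of finite spectral radius, and if and only if they converge for all symmetric random walks on $G\wr\Z$. For finitely generated linear groups in characteristic zero, among others, random walks on $G$ itself suffice. We also prove a ratio limit theorem on every group, for all symmetric walks whose Green function has infinite derivative at its radius of convergence, and show that this condition is optimal.
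\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a countable group with identity $e$. A function $\mu:G\to[0,\infty)$ is \emph{non-degenerate} if every element of $G$ is a product of elements of its support $S_\mu$. It is \emph{aperiodic} if its convolution powers satisfy $\mu^{*n}(e)>0$ for all large $n$, and \emph{symmetric} if $\mu(g)=\mu(g^{-1})$ for all $g$. We call it \emph{admissible} if it has all three properties. Its \emph{spectral radius} is
\[
\lambda(G,\mu)=\limsup_{n\to\infty}\mu^{*n}(e)^{1/n}.
\]
We say that $\mu$ has the \emph{strong ratio limit property} (SRLP) if
\[
\lim_{n\to\infty}\frac{\mu^{*n}(g)}{\mu^{*n}(e)}\quad\text{exists for every } g\in G .
\]

Avez \cite{Avez} proved that every admissible probability measure on an amenable group has the SRLP. Dougall and Sharp \cite{DS} removed the assumption of symmetry, for finitely generated groups, and identified the limit as a homomorphism. Beyond amenable groups, the property has mostly been obtained from local limit theorems, which rely on special geometry; see \cite{Gouezel, Dussaule, DPT, WoessRatio}. It underlies the theory of ratio limit boundaries \cite{DorOn, WoessRatio}, and the question of its validity in general is raised in \cite{DDG, DGP}.

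Dougall and Sharp record a question of Coulon, who asked whether their theorem has a converse. They observe that $G$ must be amenable if the limit exists and is a homomorphism. Our first aim is to show that the mere \emph{existence} of the limits characterises amenability.

By a \emph{weight} we mean a symmetric function $\mu:G\to[0,\infty)$ with $\lambda(G,\mu)<\infty$. On an amenable group every weight is a multiple of a probability measure, so Avez's theorem is equally a theorem about weights. We write $G\wr\Z=(\bigoplus_\Z G)\rtimes\Z$.

\begin{theorem}[Ratio limit criterion]\label{thm:criterion}
For a countable group $G$, the following are equivalent.
\begin{enumerate}
\item[(1)] $G$ is amenable.
\item[(2)] Every admissible weight on $G$ has the SRLP.
\item[(3)] Every admissible probability measure on $G\wr\Z$ has the SRLP.
\end{enumerate}
\end{theorem}

The use of a wreath product in (3) may be compared with the criterion of Monod and Ozawa \cite{MO} in terms of unitarisability. For many groups neither weights nor wreath products are needed.

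\begin{theorem}\label{thm:classes}
Let $G$ be a finitely generated subgroup of $\mathrm{GL}_d(\C)$, a countable acylindrically hyperbolic group, or Thompson's group $F$. Then $G$ is amenable if and only if every admissible probability measure on $G$ has the SRLP.
\end{theorem}

Thus the finitely generated subgroups of $\mathrm{GL}_d(\C)$ on which every non-degenerate aperiodic random walk has ratio limits are exactly those covered by \cite{DS}. Also, every non-elementary hyperbolic group carries a symmetric walk without the SRLP, although its finitely supported admissible walks all have the property \cite{Gouezel}.

Our second aim is a ratio limit theorem that assumes nothing about the group and nothing about the moments of the measure.

\begin{theorem}[Ratio limit theorem]\label{thm:ratio}
Let $\mu$ be an admissible probability measure on a countable group $G$, and let $\lambda=\lambda(G,\mu)$. Suppose that, for some amenable normal subgroup $N$ (possibly trivial),
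\begin{equation}\label{eq:divergent}
\sum_{n\ge1} n\,\mu^{*n}(N)\,\lambda^{-n}=\infty .
\end{equation}
Then $\mu^{*n}(g)/\mu^{*n}(e)\to\phi(g)$ for every $g\in G$, where $\phi$ is the unique bounded non-negative function on $G$ that is constant on cosets of $N$ and satisfies $\phi(e)=1$ and $\mu*\phi=\phi*\mu=\lambda\phi$.
\end{theorem}

The case $N=G$ is Avez's theorem. Walks satisfying \eqref{eq:divergent} with $N=\{e\}$ are called \emph{divergent} \cite{DPT}. Since $\mu^{*2n}(e)\lambda^{-2n}$ decreases with $n$, we obtain a dichotomy: on any group, an admissible random walk has the SRLP or satisfies $\mu^{*n}(e)=o(\lambda^nn^{-2})$.

\begin{remark}
The classical criterion for reversible chains, which goes back to Orey \cite{Orey}, requires $\sum_n\mu^{*n}(e)\lambda^{-n}=\infty$. By a theorem of Guivarc'h \cite[Theorem 7.8]{WoessBook}, this never holds on a non-amenable group. The uniqueness in Theorem \ref{thm:ratio} is analogous to that of the conformal density of a Kleinian group of divergence type \cite{Sullivan}, but no boundary is used in the proof.
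\end{remark}

The factor $n$ in \eqref{eq:divergent} cannot be replaced by anything of larger order.

\begin{proposition}\label{prop:sharp}
Let $(\theta_n)$ be positive numbers tending to infinity. There is an admissible probability measure $\mu$ on the free group $F_2$ which does not have the SRLP and satisfies $\sum_n n\theta_n\,\mu^{*n}(e)\lambda(F_2,\mu)^{-n}=\infty$.
\end{proposition}

We also note that failure of the SRLP is exceptional on every group, even without symmetry.

\begin{proposition}\label{prop:generic}
Let $(W_g)_{g\in G}$ be independent positive random variables with non-atomic laws and almost surely finite sum $W$. Then $\mu(g)=W_g/W$ almost surely has the SRLP.
\end{proposition}

\begin{remark}
We do not know whether every non-amenable group carries a \emph{probability} measure without the SRLP. By Theorem \ref{thm:ratio}, a symmetric example could not be divergent.
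\end{remark}

The paper is organised as follows. Section \ref{sec:kesten} recalls results of Kesten and relates ratio limits to states on the reduced $C^*$-algebra. Proposition \ref{prop:generic} is proved in Section \ref{sec:generic}. Sections \ref{sec:weights} and \ref{sec:transverse} contain the proof of Theorem \ref{thm:criterion}, and Section \ref{sec:classes} that of Theorem \ref{thm:classes}. In Section \ref{sec:loops} we prove Theorem \ref{thm:ratio} by counting loops in a two-sided shift space. Proposition \ref{prop:sharp} is proved in Section \ref{sec:sharp}.

\section{Results of Kesten, and ground states}\label{sec:kesten}

We identify a function on $G$ with the operator of left convolution by it on $\ell^2(G)$, and $g$ with $\delta_g$. The operator norm is written $\|\cdot\|$, and we often write convolution as juxtaposition.

\begin{proposition}[Kesten \cite{Kesten1, Kesten2}]\label{prop:kesten}
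Let $\mu$ be a summable weight.
\begin{enumerate}
\item[(i)] $\|\mu\|=\lambda(G,\mu)$.
\item[(ii)] $\|\mu\|=\|\mu\|_1$ if and only if $S_\mu$ generates an amenable group.
\item[(iii)] If $\mu$ is non-degenerate, then $\|\mu\|$ is unchanged on projecting $\mu$ to the quotient of $G$ by an amenable normal subgroup.
\end{enumerate}
\end{proposition}

For $\mu\ge0$ we have $|\langle\mu f,f\rangle|\le\langle\mu|f|,|f|\rangle$. Hence the norm of a weight is monotone in the weight and is the top of its spectrum. By truncation, (i) holds for all weights, and all weights on an amenable group are summable. Since $G\wr\Z$ is amenable when $G$ is, Avez's theorem gives the implications $(1)\implies(2)$ and $(1)\implies(3)$ of Theorem \ref{thm:criterion}.

Let $C_r^*(G)$ be the closure of $\ell^1(G)$ in the operator norm. Its state space $\mathcal S$ is compact and metrisable in the weak$^*$ topology, and we regard states as functions on $G$. A unitary representation of $G$ is \emph{tempered} if it extends to $C_r^*(G)$. Every state has the form $\omega(T)=\langle T\xi,\xi\rangle$ for a unit vector $\xi$ in a tempered representation, its \emph{GNS vector}.

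A \emph{ground state} of a summable weight $\mu$ is a state with $\omega(\mu)=\|\mu\|$. Its GNS vector satisfies $\mu\xi=\|\mu\|\xi$, so
\begin{equation}\label{eq:harmonic}
\sum_{s}\mu(s)\omega(sg)=\sum_s\mu(s)\omega(gs)=\|\mu\|\,\omega(g).
\end{equation}

\begin{lemma}\label{lem:ground}
Let $\mu$ be a summable admissible weight. The functions $\mu^{*n}/\mu^{*n}(e)$ are uniformly bounded for large $n$, and all their pointwise limit points are ground states of $\mu$.
\end{lemma}

\begin{proof}
Put $\lambda=\|\mu\|$ and choose an odd $k$ with $c=\mu^{*k}(e)>0$. The weight $\mu^{*k}-c\delta_e$ has norm $\lambda^k-c$, so $-\lambda$ is not in the spectrum of $\mu$. By Proposition \ref{prop:kesten}(i), the support of the spectral measure of $\delta_e$ therefore contains $\lambda$. It follows that the unit vectors $f_n=\mu^{*n}/\|\mu^{*n}\|_2$ satisfy $\|\mu f_n-\lambda f_n\|_2\to0$. The lemma now follows from the identities
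\[
\frac{\mu^{*2n}(g)}{\mu^{*2n}(e)}=\langle gf_n,f_n\rangle,\qquad
\frac{\mu^{*(2n+1)}(g)}{\mu^{*2n}(e)}=\langle gf_n,\mu f_n\rangle . \qedhere
\]
\end{proof}

To prevent convergence, we will let two families of ground states dominate in turn. Competition of this kind is familiar from zero temperature limits of Gibbs measures \cite{CH}, and from the counterexamples to Davies' conjecture on inhomogeneous graphs and manifolds \cite{Kozma, Li}.

\begin{lemma}\label{lem:oscillation}
Let $h$ be a probability measure on $G$ and let $a<b$. Let $\mathcal M$ be a non-empty family of summable weights of full support and norm less than $1$. Suppose that for all $\mu\in\mathcal M$ and $\epsilon>0$ there are $\mu^+,\mu^-\in\mathcal M$ such that
\begin{enumerate}
\item[(i)] $\mu^\pm\ge\mu$ pointwise and $\|\mu^\pm-\mu\|_2<\epsilon$;
\item[(ii)] $\re\omega(h)>b$ for all ground states $\omega$ of $\mu^+$, and $\re\omega(h)<a$ for all ground states $\omega$ of $\mu^-$.
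\end{enumerate}
Then some increasing sequence in $\mathcal M$ converges to an admissible weight without the SRLP.
\end{lemma}

\begin{proof}
Write $r_n(\mu)=\sum_gh(g)\mu^{*2n}(g)/\mu^{*2n}(e)$. For weights of norm at most $1$, telescoping gives $\|\mu^{*n}-\nu^{*n}\|_2\le n\|\mu-\nu\|_2$. So each $r_n$ is $\ell^2$-continuous on the non-zero weights of norm at most $1$.

Choose $\mu_1\le\mu_2\le\cdots$ in $\mathcal M$ by applying the hypothesis with alternating signs. Once $\mu_k$ is chosen, Lemma \ref{lem:ground} gives $n_k>n_{k-1}$ such that $r_{n_k}(\mu_k)>b$ or $r_{n_k}(\mu_k)<a$, according to the sign. Take all later values of $\epsilon$ so small that this inequality persists for $\mu=\sup_k\mu_k$, which is a weight of norm at most $1$. Then $r_n(\mu)$ does not converge. Since $0\le\mu^{*2n}(g)\le\mu^{*2n}(e)$, dominated convergence shows that $\mu$ does not have the SRLP.
\end{proof}

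\section{Proof of Proposition \ref{prop:generic}}\label{sec:generic}

We use a convexity argument that is standard in statistical mechanics.

\begin{proof}[Proof of Proposition \ref{prop:generic}]
The SRLP is unaffected by scaling, so we take $\mu(g)=W_g$. Fix $g$, condition on all the other variables, and regard
\[
\Lambda_n=\frac1n\log\mu^{*n}(e)
\]
as a function of $t=\log\mu(g)$. It is convex, since $\mu^{*n}(e)$ is a polynomial in $e^t$ with non-negative coefficients. By Fekete's lemma it converges to the finite convex function $\log\lambda(G,\mu)$. The set of words with product $e$ is invariant under cyclic permutation, so
\[
\Lambda_n'(t)=\mu(g)\,\frac{\mu^{*(n-1)}(g^{-1})}{\mu^{*n}(e)} .
\]
Derivatives of convex functions converge wherever the limit function is differentiable, hence outside a countable set of $t$. By Fubini's theorem, almost surely $\mu^{*(n-1)}(g^{-1})/\mu^{*n}(e)$ converges for every $g$. For $g=e$ the limit must be $1/\lambda(G,\mu)>0$. Dividing gives the result.
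\end{proof}

\section{Proof of Theorem \ref{thm:criterion} ($(2)\implies(1)$)}\label{sec:weights}

Let $G$ be non-amenable. We first find a weight whose high powers behave like a projection of rank one. In the language of \cite{AAP}, these powers excise a state; what matters here is that they are non-negative functions on $G$.

\begin{lemma}\label{lem:excision}
There are a summable weight $\alpha$, which is a positive operator of norm $1$, and a state $\phi$, which is non-negative on $G$, such that
\begin{equation}\label{eq:excision}
\lim_{m\to\infty}\|\alpha^m(T-\phi(T))\alpha^m\|=0\qquad\text{for all }T\in C_r^*(G).
\end{equation}
\end{lemma}

\begin{proof}
Choose a summable weight $\kappa$ of full support at random, with independent non-atomic values on the pairs $\{g,g^{-1}\}$. As in Section \ref{sec:generic}, almost surely each of the convex functions $t\mapsto\|\kappa+t(\delta_g+\delta_{g^{-1}})\|$ is differentiable at $0$. Fix such a $\kappa$. Every ground state $\omega$ of $\kappa$ gives a supporting line $\|\kappa\|+2t\re\omega(g)$, so all ground states have the same real part. By Lemma \ref{lem:ground}, this real part is itself a ground state $\phi$, non-negative on $G$.

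Let $f_n$ be any unit vectors with $\langle\kappa f_n,f_n\rangle\to\|\kappa\|$. The vectors $|f_n|$ have the same property. Hence
\[
\re\langle gf_n,f_n\rangle\to\phi(g)\quad\text{and}\quad|\langle gf_n,f_n\rangle|\le\langle g|f_n|,|f_n|\rangle\to\phi(g),
\]
and so $\langle gf_n,f_n\rangle\to\phi(g)$. Let $E_\epsilon$ be the spectral projection of $\kappa$ for $[\|\kappa\|-\epsilon,\|\kappa\|]$. We have shown that the numerical radius of $E_\epsilon(g-\phi(g))E_\epsilon$, and hence its norm, tends to $0$ with $\epsilon$. Put $\alpha=\frac12(\delta_e+\kappa/\|\kappa\|)$. For each $\epsilon$ we have $\|\alpha^m(1-E_\epsilon)\|\to0$. This gives \eqref{eq:excision} for $T=g$, and the general case follows by linearity and density.
\end{proof}

We now use non-amenability. Let $\nu$ be an admissible probability measure, so that $\|\nu\|<1$. For any state $\omega$ and finite set $E\subset G$,
\begin{equation}\label{eq:decay}
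\Big|\sum_g\nu^{*n}(g)\sum_{x\in E}\omega(x^{-1}g)\Big|\le|E|\,\|\nu\|^n\to0 .
\end{equation}
As $\phi\ge0$ on $G$, we can therefore choose $g_1,g_2,\ldots$ with $\phi(g_j^{-1}g_k)\le4^{-k}$ for $j<k$. Passing to a subsequence, we may assume that the states $\phi_k(T)=\phi(g_k^{-1}Tg_k)$ converge to a state $\phi_\infty$.

\begin{lemma}\label{lem:escape}
For every vector $\zeta$ in a tempered representation,
\[
\lim_{k\to\infty}\lim_{m\to\infty}\|\alpha^mg_k^{-1}\zeta\|=0 .
\]
\end{lemma}

\begin{proof}
In this representation $\alpha^m$ converges strongly to a projection $p$, and $pgp=\phi(g)p$ by \eqref{eq:excision}. The projections $p_k=g_kpg_k^{-1}$ thus satisfy $\|p_jp_k\|\le4^{-k}$ for $j<k$. The norm of $\sum_{k\le K}p_k$ equals that of the operator matrix $(p_jp_k)_{j,k\le K}$, which is at most $2$. Hence $\sum_k\|p_k\zeta\|^2<\infty$. The inner limit in the statement is $\|p_k\zeta\|$.
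\end{proof}

By \eqref{eq:decay}, there is $x\in G$ with $\phi_\infty(x)<1$. Let $\zeta$ be the GNS vector of $\phi_\infty$, and put $Q(\eta)=\re\langle x\eta,\eta\rangle/\|\eta\|^2$ for non-zero vectors $\eta$ in its representation. Let
\[
u_-=\delta_e,\qquad u_+=\sum_{j=0}^{L-1}\delta_{x^j}.
\]
Since $\phi_\infty\ge0$ on $G$, we have $\|u_+\zeta\|^2\ge L$, whereas $\|xu_+\zeta-u_+\zeta\|\le2$. So $Q(u_+\zeta)\ge1-2/L$, and we can fix $L$, $a$ and $b$ with
\[
Q(u_-\zeta)<a<b<Q(u_+\zeta).
\]

\begin{proof}[Proof of Theorem \ref{thm:criterion} ($(2)\implies(1)$)]
Let $\mathcal M$ consist of the summable weights $\mu$ of full support with $\|\mu\|<1$ and
\begin{equation}\label{eq:family}
Q\big((1-\mu)^{-1}u_-\zeta\big)<a,\qquad Q\big((1-\mu)^{-1}u_+\zeta\big)>b .
\end{equation}
These inequalities hold when $\|\mu\|$ is small, so $\mathcal M$ is non-empty. We verify the hypothesis of Lemma \ref{lem:oscillation} with $h=\delta_x$. We construct $\mu^+$ using $u=u_+$; the same argument with $u=u_-$ gives $\mu^-$.

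Let $\mu\in\mathcal M$. Fix $r\in(\|\mu\|,1)$ so close to $1$ that $R=(r-\mu)^{-1}$ satisfies $Q(Ru\zeta)>b$. For integers $k$ and $m$, put
\[
v=ug_k\alpha^m,\qquad c=\|v^*Rv\|^{-1},\qquad\mu^+=\mu+c\,vv^* .
\]
Then $\mu^+$ is a summable weight, $\mu^+\ge\mu$ pointwise, and $\|v\|\le L$. The operator
\[
r-\mu^+=R^{-1/2}\big(1-cR^{1/2}vv^*R^{1/2}\big)R^{-1/2}
\]
is positive and not invertible, so $\|\mu^+\|=r$. By \eqref{eq:excision}, $c^{-1}\to\phi_k(u^*Ru)$ as $m\to\infty$. Since $R\ge\frac12$ and $\phi_k(u^*u)\ge1$, we have $c\le3$ for large $m$. We claim that $\mu^+$ has the required properties if first $k$ and then $m$ are taken large.

First, $\|\mu^+-\mu\|_2\le3L\|v^*\delta_e\|_2$, which is small by Lemma \ref{lem:escape}. Next, the resolvent identity gives
\[
\big\|(1-\mu^+)^{-1}u_\pm\zeta-(1-\mu)^{-1}u_\pm\zeta\big\|\le\frac{3L}{1-r}\,\big\|v^*(1-\mu)^{-1}u_\pm\zeta\big\| .
\]
This is small for the same reason. Hence $\mu^+$ satisfies \eqref{eq:family} and lies in $\mathcal M$.

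Finally, let $\omega$ be a ground state of $\mu^+$, with GNS vector $\xi$. The equation $\mu^+\xi=r\xi$ says that $\xi=Rv\eta$, where $\eta=cv^*\xi$ has norm at most $3L$. For $T\in\{1,x\}$, \eqref{eq:excision} gives
\[
\omega(T)=\langle v^*RTRv\eta,\eta\rangle=\phi_k(u^*RTRu)\,\|\alpha^m\eta\|^2+o(1)
\]
as $m\to\infty$, uniformly in $\omega$. Since $\omega(1)=1$, it follows that $\omega(x)$ tends to $\phi_k(u^*RxRu)/\phi_k(u^*R^2u)$. As $k\to\infty$, the real part of this quotient tends to $Q(Ru\zeta)>b$. This proves the claim, and Lemma \ref{lem:oscillation} gives an admissible weight on $G$ without the SRLP.
\end{proof}

\section{Proof of Theorem \ref{thm:criterion} ($(3)\implies(1)$)}\label{sec:transverse}

The preceding construction gives no control of the total mass. We regain it by making the perturbations inside amenable subgroups, where mass and norm agree.

Call two amenable subgroups $A,B$ of $G$ \emph{transverse} if, in every tempered representation of $G$ and for every $g\in G$, the vectors fixed by $A$ are orthogonal to those fixed by $gBg^{-1}$. Transverse subgroups are infinite. Indeed, if $A$ were finite then, in the tempered representation $\ell^2(G/B)$, the average of $\delta_B$ over $A$ would not be orthogonal to $\delta_B$.

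\begin{proposition}\label{prop:transverse}
If $G$ has a transverse pair of amenable subgroups, then it carries a symmetric probability measure of full support without the SRLP.
\end{proposition}

\begin{proof}
Choose symmetric probability measures $\alpha$ and $\beta$, with supports $A$ and $B$, which are positive operators. They have norm $1$. For $\omega\in\mathcal S$, define the decreasing limits
\[
p(\omega)=\lim_{m\to\infty}\omega(\alpha^m),\qquad q(\omega)=\lim_{m\to\infty}\omega(\beta^m).
\]
These are the squared norms of the projections of the GNS vector onto the $A$-fixed and $B$-fixed vectors. Both functions are affine and upper semicontinuous, with maximum $1$. Decompose the GNS vector along the subrepresentation generated by the $A$-fixed vectors and its orthogonal complement. By transversality, this writes each state as
\begin{equation}\label{eq:split}
\omega=\theta\omega'+(1-\theta)\omega'',\qquad 0\le\theta\le1,\quad q(\omega')=p(\omega'')=0 .
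\end{equation}

In particular, $p=0$ on the compact set $\{q=1\}$. By Dini's theorem, some power $h$ of $\alpha$ satisfies $\omega(h)<\frac13$ on that set. Put
\[
K_A=\{\omega\in\mathcal S:\omega(h)\le\tfrac23\},\qquad K_B=\{\omega\in\mathcal S:\omega(h)\ge\tfrac13\}.
\]
Then $\max_{K_A}p<1$ and $\max_{K_B}q<1$. Consider the following conditions on a summable weight $\mu$:
\begin{align}
\max_{K_A}\big(\omega(\mu)+sp(\omega)\big)&<1\le\max_{\mathcal S}\big(\omega(\mu)+sp(\omega)\big)\quad\text{for some }s>0,\label{eq:A}\\
\max_{K_B}\big(\omega(\mu)+tq(\omega)\big)&<1\le\max_{\mathcal S}\big(\omega(\mu)+tq(\omega)\big)\quad\text{for some }t>0.\label{eq:B}
\end{align}
When $\|\mu\|$ is small, both hold with $s$ and $t$ slightly larger than $1$. Fix such a weight $\mu_0$, of full support and norm less than $1$. Let $\mathcal M$ consist of the weights $\mu=\mu_0+\mu_A+\mu_B$ which satisfy $\|\mu\|<1$, \eqref{eq:A} and \eqref{eq:B}, where $\mu_A$ and $\mu_B$ are summable weights supported in $A$ and $B$. By amenability, $\|\mu_A\|_1=\|\mu_A\|<1$, and likewise for $\mu_B$. So $\mathcal M$ is bounded in $\ell^1(G)$. It therefore suffices to verify the hypothesis of Lemma \ref{lem:oscillation} with $a=\frac13$ and $b=\frac23$, and to normalise the resulting weight. We construct $\mu^+$; exchanging the roles of $A$ and $B$ gives $\mu^-$.

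Let $\mu\in\mathcal M$, with constants $s$ and $t$. Decreasing $t$, we may assume that the second maximum in \eqref{eq:B} equals $1$. By \eqref{eq:A} and compactness, there is $r\in(\|\mu\|,1)$ such that, for all large $m$,
\begin{equation}\label{eq:gap}
\omega(\mu+s\alpha^m)<r\qquad\text{for all }\omega\in K_A .
\end{equation}
Since $\|\mu+s\alpha^m\|\ge1$, there is $s_m\in(0,s)$ such that $\mu_m=\mu+s_m\alpha^m$ has norm $r$. By \eqref{eq:gap}, no ground state of $\mu_m$ lies in $K_A$. As $A$ is infinite, $\|\mu_m-\mu\|_2\to0$. Moreover,
\[
\omega(\mu)+sp(\omega)\le\omega(\mu_m)+(s-s_m)p(\omega)\le\omega(\mu+s\alpha^m),
\]
so $\mu_m$ satisfies \eqref{eq:A} with the constant $s-s_m$.

It remains to show that $\mu_m$ satisfies \eqref{eq:B}, with the constant $t$, for large $m$. The second inequality holds because $\omega(\mu_m)\ge\omega(\mu)$. Suppose that the first fails along a subsequence, at states $\omega_m\in K_B$. We may assume that $\omega_m\to\omega\in K_B$ and $s_m\to s_\infty$. For each $l$ we have $\limsup_m\omega_m(\alpha^m)\le\omega(\alpha^l)$, and $q$ is upper semicontinuous. Hence
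\begin{equation}\label{eq:limit}
\omega(\mu)+s_\infty p(\omega)+tq(\omega)\ge1 .
\end{equation}
Decompose $\omega$ as in \eqref{eq:split}. We have $\omega'(\mu)+s_mp(\omega')\le\omega'(\mu_m)\le r$ and $\omega''(\mu)+tq(\omega'')\le1$. So the left side of \eqref{eq:limit} is at most $\theta r+1-\theta$, which forces $\theta=0$. Then $p(\omega)=0$, and \eqref{eq:limit} contradicts \eqref{eq:B}. Thus we may take $\mu^+=\mu_m$ for large $m$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $H$ be a non-amenable countable group, and suppose that $G$ contains an infinite direct sum of copies of $H$, given by embeddings $\iota_i:H\to G$. Suppose that, for every $g\in G$, infinitely many of the $\iota_i$ have the form $g\iota_j(\cdot)g^{-1}$ for some $j$. Then $G$ has a transverse pair of amenable subgroups.
\end{lemma}

\begin{proof}
Enumerate $H=\{h_1,h_2,\ldots\}$ and take the least $k$ for which $\langle h_1,\ldots,h_k\rangle$ is non-amenable. The groups $C=\langle h_1,\ldots,h_{k-1}\rangle$ and $D=\langle h_k\rangle$ are amenable, and hence so are $A=\bigoplus_i\iota_i(C)$ and $B=\bigoplus_i\iota_i(D)$. Let $\gamma$ and $\gamma'$ be symmetric probability measures with supports $C$ and $D$. Proposition \ref{prop:kesten}(ii), applied to $\gamma\gamma'\gamma'\gamma$, gives $\|\gamma\gamma'\|<1$.

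Let $\xi$ and $\xi'$ be unit vectors in a tempered representation, fixed by $A$ and $gBg^{-1}$ respectively. For any $n$ there is a set $I$ of $n$ indices $i$ with $\iota_i(D)\subset gBg^{-1}$. The operator $T=\prod_{i\in I}\iota_i(\gamma\gamma')$ is a tensor power, so it has norm $\|\gamma\gamma'\|^n$. Since $\langle\xi',\xi\rangle=\langle T\xi',\xi\rangle$, letting $n\to\infty$ shows that $\xi$ and $\xi'$ are orthogonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion} ($(3)\implies(1)$)]
Conjugation by an element of $G\wr\Z$ acts as a shift on all but finitely many of the coordinate copies of $G$. So, if $G$ is non-amenable, Lemma \ref{lem:sum} and Proposition \ref{prop:transverse} apply to $G\wr\Z$.
\end{proof}

\section{Proof of Theorem \ref{thm:classes}}\label{sec:classes}

We detect transversality through invariant measures, following an idea of Boutonnet and Carderi \cite{BC}.

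\begin{lemma}\label{lem:singular}
Let $a,b\in G$. Suppose that, for some $n\ge1$, the group $\Gamma=\langle a^n,b^n\rangle$ acts on a compact metric space $X$ so that every $a^n$-invariant probability measure is singular to every $b^n$-invariant one. Then, in any tempered representation of $G$, the vectors fixed by $a$ are orthogonal to those fixed by $b$.
\end{lemma}

\begin{proof}
Restrict the representation to $C_r^*(\Gamma)$. By Arveson's theorem it extends to a unital completely positive map $\Psi$ on the bounded operators of $\ell^2(\Gamma)$, and $\Psi$ is a $C_r^*(\Gamma)$-bimodule map \cite[Sections 1.5 and 1.6]{BO}. Evaluation along one orbit maps $C(X)$ equivariantly to $\ell^\infty(\Gamma)$. Given unit vectors $\xi$ and $\xi'$ fixed by $a$ and $b$, the formulae $m(f)=\langle\Psi(f)\xi,\xi\rangle$ and $m'(f)=\langle\Psi(f)\xi',\xi'\rangle$ therefore define probability measures on $X$, invariant under $a^n$ and $b^n$ respectively. For continuous $f:X\to[0,1]$,
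\[
|\langle\xi,\xi'\rangle|\le|\langle\Psi(f)\xi,\xi'\rangle|+|\langle\Psi(1-f)\xi,\xi'\rangle|\le m(f)^{1/2}+m'(1-f)^{1/2}.
\]
Since $m$ and $m'$ are mutually singular, the right side can be made arbitrarily small.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $a,b\in\mathrm{GL}_d(\C)$, and suppose that $\langle a^n,b^n\rangle$ is not solvable for any $n\ge1$. Then there is an action as in Lemma \ref{lem:singular}.
\end{lemma}

\begin{proof}
Replace $a$ and $b$ by powers so that $\langle a\rangle$ and $\langle b\rangle$ have connected Zariski closures. All the groups $\langle a^n,b^n\rangle$ then have the same connected, non-solvable Zariski closure. This group has an irreducible representation $V$ of dimension at least two, on which each $\langle a^n,b^n\rangle$ acts absolutely irreducibly. In particular, $a$ has infinite order in $\mathrm{PGL}(V)$.

Let $K$ be a finitely generated field containing the matrix entries and eigenvalues of $a$ and $b$ on $V$. We claim that $K$ embeds in a local field $k$ for which $\langle a\rangle$ is unbounded in $\mathrm{PGL}(V_k)$. If $a$ is not semisimple, take $k=\C$. Otherwise some ratio of eigenvalues of $a$ is not a root of unity, and by \cite[Lemma 4.1]{Tits} it has absolute value different from $1$ in some $k$. By Furstenberg's lemma \cite[Corollary 3.2.2]{Zimmer}, every $a$-invariant probability measure $m$ on $X=\mathbb P(V_k)$ is then carried by two proper projective subspaces.

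Suppose that $m$ is not singular to some $b$-invariant probability measure $m'$. Choose a subspace $W$ of least dimension with $(m\wedge m')(\mathbb PW)>0$; it is proper. The restriction $\tau$ of $m\wedge m'$ to $\mathbb PW$ gives no mass to smaller subspaces. If the subspaces $a^jW$ were all distinct, the measures $a^j_*\tau\le m$ would be mutually singular, which is impossible as $m$ is finite. So $W$ is preserved by a power of $a$, and likewise by a power of $b$. This contradicts irreducibility.
\end{proof}

\begin{proposition}[Prasad and Rapinchuk \cite{PR1, PR2}]\label{prop:PR}
Let $\mathbf H$ be a connected absolutely simple algebraic group over a finitely generated field $K$ of characteristic zero. Every finitely generated Zariski dense subgroup of $\mathbf H(K)$ contains a regular semisimple element of infinite order such that the image of $\mathrm{Gal}(\overline K/K)$, acting on the characters of its maximal torus, contains the Weyl group.
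\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:classes}]
By Avez's theorem and Proposition \ref{prop:transverse}, it suffices to find a transverse pair when $G$ is non-amenable.

\emph{Linear groups.} The identity component of the Zariski closure of $G$ is not solvable. Let $\mathbf H=\mathbf H_1\times\cdots\times\mathbf H_l$, with $l\ge1$, be its adjoint semisimple quotient, written as a product of simple groups. Then $G$ acts on $\mathbf H$ and on its Lie algebra $\mathfrak h$. Choose a finitely generated field $K$ over which this action and the factors are defined. By Selberg's lemma, $G$ has a normal subgroup $\Gamma$ of finite index which maps to a Zariski dense subgroup of $\mathbf H(K)$ with torsion-free projections to the factors.

Choose $b\in\Gamma$ with all components non-trivial, and enlarge $K$ to contain the eigenvalues of $b$ on $\mathfrak h$. Then choose $a\in\Gamma$ whose first component $a_1$ is as in Proposition \ref{prop:PR}, with maximal torus $\mathbf T\subset\mathbf H_1$. Let $g\in G$, and let $b_1$ be the first component of $gbg^{-1}$. It has infinite order and its eigenvalues lie in $K$. By Lemmas \ref{lem:singular} and \ref{lem:linear}, the groups $\langle a\rangle$ and $\langle b\rangle$ are transverse provided that $\langle a_1^n,b_1^n\rangle$ is never solvable.

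Suppose that it is solvable. Replacing $n$ by a multiple, we may assume that its Zariski closure $\mathbf L$, which is defined over $K$, is connected. The Weyl group acts irreducibly, so $\mathbf T$ has no proper non-trivial $K$-subtorus, and hence $\mathbf T\subset\mathbf L$. The roots of $\mathbf T$ in $\mathbf L$ form a Galois invariant set, so this set is closed under inversion. As $\mathbf L$ is solvable, the set is empty and $\mathbf L=\mathbf T$. Thus $t=b_1^n$ lies in $\mathbf T(K)$. For each root $\chi$ of $\mathbf H_1$, the number $\chi(t)$ is an eigenvalue of $t$ and lies in $K$. Some Galois automorphism sends $\chi$ to $\chi^{-1}$, so $\chi(t)^2=1$. Since $\mathbf H_1$ is adjoint, $t^2=1$, a contradiction.

\emph{Acylindrically hyperbolic groups.} Such a group has a non-elementary acylindrical action on a hyperbolic graph \cite{Osin}. By \cite[Propositions 2 and 6]{BF}, it contains loxodromic elements $a$ and $b$ such that no translate of a quasi-axis of $b$ shares an endpoint with a quasi-axis of $a$. For each $g$, ping-pong shows that suitable powers $a^n$ and $gb^ng^{-1}$ freely generate a free group. Lemma \ref{lem:singular}, applied to the boundary of this free group, shows that $\langle a\rangle$ and $\langle b\rangle$ are transverse.

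\emph{Thompson's group.} For $i\ge0$, let $\iota_i:F\to F$ be given by affine rescaling of $[0,1]$ to $[2^{-i-1},2^{-i}]$. Every $g\in F$ agrees near $0$ with a map $x\mapsto2^kx$, so $g\iota_{i+k}(\cdot)g^{-1}=\iota_i$ for large $i$. If $F$ is non-amenable, Lemma \ref{lem:sum} applies.
\end{proof}

\section{Loops and proof of the ratio limit theorem}\label{sec:loops}

Let $\mu$ be a divergent admissible probability measure on $G$, and put $w=\mu/\lambda(G,\mu)$. Let $\mathcal B$ be the set of bounded functions $\phi:G\to[0,\infty)$ such that
\[
\sum_sw(s)\phi(sg)=\sum_sw(s)\phi(gs)=\phi(g)\qquad\text{for all }g\in G .
\]
We will show that an element of $\mathcal B$ is determined by its value at $e$.

As in \cite{DS}, we work with measures on a shift space, here $\Sigma=S_\mu^{\Z}$. By Kolmogorov's extension theorem, each $\phi\in\mathcal B$ defines a measure $\nu_\phi$ on $\Sigma$, of total mass $\phi(e)$, whose value on a cylinder is
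\[
\nu_\phi([s_k,\ldots,s_l])=w(s_k)\cdots w(s_l)\,\phi(s_k\cdots s_l).
\]
By non-degeneracy, $\nu_\phi$ determines $\phi$. The key point is that, when $\phi(e)=1$, the mass of a cylinder with $s_k\cdots s_l=e$ does not depend on $\phi$.

For $i,j\ge0$, let $\Lambda_{i,j}=\{s\in\Sigma:s_{-i+1}\cdots s_j=e\}$. For $0<t<1$, we count the loops covering the origin by
\[
Z_t=\sum_{i,j\ge0}t^{i+j}\mathbf 1_{\Lambda_{i,j}} .
\]
Let $U_t=\sum_{n\ge0}t^nw^{*n}$. If $\phi(e)=1$ then, using the symmetry of $w$,
\[
\int Z_t\,d\nu_\phi=\sum_{n\ge0}(n+1)t^nw^{*n}(e)=\sum_{x\in G}U_t(x)^2=:\eta(t).
\]
Divergence means that $\eta(t)\to\infty$ as $t\to1$. The next estimate is modelled on the second moment bound for intersections of independent random walks; see \cite{LPS}.

\begin{lemma}\label{lem:second}
If $\phi\in\mathcal B$ and $\phi(e)=1$, then $\int Z_t^2\,d\nu_\phi\le4\|\phi\|_\infty\,\eta(t)^2$.
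\end{lemma}

\begin{proof}
The integral is at most twice the sum of $t^{i+j+i'+j'}\nu_\phi(\Lambda_{i,j}\cap\Lambda_{i',j'})$ over indices with $i\le i'$. Cut the coordinates in $(-i',\max(j,j')]$ into four consecutive blocks, at $-i$, $0$ and $\min(j,j')$. The exponent of $t$ is at least the total length of the blocks.

If $j\le j'$, the loops are nested and the products of the blocks have the form $x,y,y^{-1},x^{-1}$. Summing over the four lengths, these terms contribute at most
\[
\sum_{x,y}U_t(x)U_t(y)U_t(y^{-1})U_t(x^{-1})=\eta(t)^2 .
\]
If $j>j'$, the products $x,y,z,x'$ of the blocks satisfy $xyz=yzx'=e$, so $x'=x$. These terms contribute at most
\[
\|\phi\|_\infty\sum_xU_t(x)^2\sum_yU_t(y)U_t(y^{-1}x^{-1})\le\|\phi\|_\infty\,\eta(t)^2,
\]
by the Cauchy--Schwarz inequality. Since $\|\phi\|_\infty\ge1$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:overlap}
If $\phi,\phi'\in\mathcal B$ are non-zero, then $\nu_\phi$ and $\nu_{\phi'}$ are not mutually singular.
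\end{lemma}

\begin{proof}
Normalise so that $\phi(e)=\phi'(e)=1$. By Lemma \ref{lem:second}, along some sequence $t\to1$ the functions $Z_t/\eta(t)$ converge weakly to a function $f$ in $L^2(\nu_\phi)$ and to a function $f'$ in $L^2(\nu_{\phi'})$. Then $f\nu_\phi$ and $f'\nu_{\phi'}$ are probability measures, and it suffices to show that they coincide.

Let $C$ be a cylinder on the coordinates in $(-k,k]$. If $i,j\ge k$, then $C\cap\Lambda_{i,j}$ is a disjoint union of cylinders with product $e$, so it has the same mass under $\nu_\phi$ and $\nu_{\phi'}$. Therefore
\[
\Big|\int_CZ_t\,d\nu_\phi-\int_CZ_t\,d\nu_{\phi'}\Big|\le2k\sum_{n\ge0}t^nw^{*n}(e)\le2k\Big(M+\frac{\eta(t)}M\Big)
\]
for every integer $M\ge1$, where we used $w^{*n}(e)\le1$. Divide by $\eta(t)$, let $t\to1$, and then let $M\to\infty$. We obtain $\int_Cf\,d\nu_\phi=\int_Cf'\,d\nu_{\phi'}$, as required.
\end{proof}

\begin{proposition}\label{prop:unique}
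There is at most one $\phi\in\mathcal B$ with $\phi(e)=1$.
\end{proposition}

\begin{proof}
Let $\phi_1$ and $\phi_2$ be two such functions, and put
\[
\psi_{m,n}(g)=\sum_{x,y}w^{*m}(x)\,(\phi_1-\phi_2)^+(xgy)\,w^{*n}(y).
\]
These functions are bounded by $\phi_1$ and increase with each of $m$ and $n$. By monotone convergence, their limit $\psi$ lies in $\mathcal B$. For a cylinder $C=[s_k,\ldots,s_l]$, we have
\[
w(s_k)\cdots w(s_l)\,\psi_{n,n}(s_k\cdots s_l)=\sum_{C'}\big(\nu_{\phi_1}(C')-\nu_{\phi_2}(C')\big)^+,
\]
where $C'$ runs over the cylinders extending $C$ by $n$ coordinates on each side. By martingale convergence, the right side tends to $(\nu_{\phi_1}-\nu_{\phi_2})^+(C)$. So the positive part of the signed measure $\nu_{\phi_1}-\nu_{\phi_2}$ is $\nu_\psi$. Similarly, its negative part is $\nu_{\psi'}$ for some $\psi'\in\mathcal B$. These two measures are mutually singular and have equal mass. By Lemma \ref{lem:overlap} both vanish, so $\phi_1=\phi_2$.
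\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
Now let $\mu$ and $N$ be as in the theorem. By Proposition \ref{prop:kesten}(iii), the projection of $\mu$ to $G/N$ has spectral radius $\lambda$, so it is divergent by \eqref{eq:divergent}. Proposition \ref{prop:unique}, applied to $G/N$, shows that at most one function $\phi$ has the stated properties.

Let $\omega$ be a limit point of $\mu^{*n}/\mu^{*n}(e)$. By Lemma \ref{lem:ground} and \eqref{eq:harmonic}, it remains only to show that $\omega$ is constant on cosets of $N$. The weight $\kappa=\sum_{n\ge0}2^{-n}\mu^{*n}$ has full support, and $\omega(\kappa)=\|\kappa\|$. Let $x\in N$. For small $\epsilon>0$, the function
\[
\kappa'=\kappa+\epsilon(2\delta_e-\delta_x-\delta_{x^{-1}})
\]
is a weight of full support with the same projection to $G/N$ as $\kappa$, and hence with the same norm. Thus $2\epsilon(1-\omega(x))=\omega(\kappa')-\|\kappa'\|\le0$. So $\omega(x)=1$, and the GNS vector of $\omega$ is fixed by $N$. This completes the proof.
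\end{proof}

\section{Proof of Proposition \ref{prop:sharp}}\label{sec:sharp}

We use a walk on $F_2=\langle a_1\rangle*\langle a_2\rangle$ whose Green function inherits its singularity from the factors, a phenomenon discovered by Cartwright \cite{Cartwright}. All integrals in this section are with respect to normalised Lebesgue measure on $[-\pi,\pi]$.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Put $\Theta(y)=1+\sup_{n\ge1}n\theta_n^{-1}(1+y/9)^{-n}$, so that $y\Theta(y)\to0$ as $y\downarrow0$. Let $b_k=4^{-k}$ for $k\ge1$, and choose $\epsilon_k\in(0,1)$ decreasing to $0$ so rapidly that
\[
\Theta(\epsilon_k)+\epsilon_{k-1}^{-1}+\epsilon_{k+1}\epsilon_k^{-2}=o(b_k/\epsilon_k).
\]
For $i=1,2$, define
\[
\psi_i(t)=c_i\min\Big\{1,\ \inf_{k\equiv i\ (\mathrm{mod}\ 2)}\Big(\epsilon_k+\frac{|t|}{b_k\epsilon_k}\Big)\Big\},
\]
with $c_i$ chosen so that $\int\psi_i^{-1}=1$. We have $\int(\psi_i/c_i)^{-2}\le1+\sum_kb_k<2$. It follows that $1\le c_i\le\sqrt2$, that $\int\psi_i^{-2}<2$ and, by monotonicity, that $\psi_i(t)^2\ge|t|/2\pi$. Let $I_i(y)=\int(y+\psi_i)^{-3}$. Direct integration gives a constant $c>0$ such that
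\begin{equation}\label{eq:alternate}
I_i(\epsilon_k)\ge c\,b_k/\epsilon_k\ \text{ if }k\equiv i,\qquad I_i(\epsilon_k)=o(b_k/\epsilon_k)\ \text{ if }k\not\equiv i .
\end{equation}

Each $\psi_i$ is even, continuous, zero at $0$, and concave and non-decreasing on $[0,\pi]$. It is therefore a mixture of functions $\min(|t|,s)$ with $0<s\le\pi$. So its Fourier coefficients are summable, $\hat\psi_i(n)\le0$ for $n\ne0$, and $\hat\psi_i(1)<0$. Put
\[
\Delta_i=\sum_{n\in\Z}\hat\psi_i(n)\delta_{a_i^n},\qquad\mu=10\,\delta_e-\Delta_1-\Delta_2 .
\]
Then $\mu/10$ is an admissible probability measure.

Let $V_y(g)=\sum_{n\ge0}\mu^{*n}(g)(9+y)^{-n-1}$ and $f_i(y)=\big(\int(y+\psi_i)^{-1}\big)^{-1}$. The formula for the Green function of a free product (\cite[Section 9]{WoessBook}, or subordination as in \cite{Biane}) says that, for large $y$,
\begin{equation}\label{eq:free}
V_y(e)=\frac1u,\qquad V_y(e)-V_y(a_1)=d(y_1):=\int\frac{1-\cos t}{y_1+\psi_1(t)},
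\end{equation}
where $u$, $y_1$ and $y_2$ are determined by
\begin{equation}\label{eq:subordination}
f_1(y_1)=f_2(y_2)=u,\qquad y=y_1+y_2-u+1 .
\end{equation}
By the Cauchy--Schwarz inequality, $f_i$ is concave and $f_i'\ge1$. Also $f_i(0)=1$ and $f_i'(0)<2$. Writing $\sigma_i=1/f_i'(y_i)$, we see that $dy/du=\sigma_1+\sigma_2-1$ lies between two positive constants. Hence $u$, $y_1$ and $y_2$ are analytic functions of $y\in(0,\infty)$, with first derivatives between positive constants, and they tend to $1$, $0$ and $0$ as $y\downarrow0$. By Pringsheim's theorem, $\lambda(F_2,\mu)\le9$ and \eqref{eq:free} holds for all $y>0$.

Put $X_i=-\sigma_if_i''(y_i)(y_i')^2$. As $y\downarrow0$ we have $X_i\asymp I_i(y)\to\infty$. Differentiating \eqref{eq:subordination} twice gives $y_i''=\sigma_iu''+X_i$ and $y_1''+y_2''=u''$, whence
\[
u''=-\frac{X_1+X_2}{\sigma_1+\sigma_2-1},\qquad\frac{y_1''}{u''}=\sigma_1-(\sigma_1+\sigma_2-1)\frac{X_1}{X_1+X_2}.
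\]
In particular, $\partial_y^2V_y(e)\sim-u''\asymp I_1(y)+I_2(y)\to\infty$, so $\lambda(F_2,\mu)=9$. The lower bound for $\psi_1$ shows that $d'$ and $d''$ are bounded near $0$, and clearly $d'(0)\ne0$. So, by \eqref{eq:free},
\[
1-\frac{\partial_y^2V_y(a_1)}{\partial_y^2V_y(e)}=-d'(0)\,\frac{y_1''}{u''}+o(1).
\]
By \eqref{eq:alternate}, the quotient $X_1/(X_1+X_2)$ has both $0$ and $1$ as limit points, so this expression has no limit as $y\downarrow0$. Since $\partial_y^2V_y(e)\to\infty$, convergence of $\mu^{*n}(a_1)/\mu^{*n}(e)$ would force it to have one. Thus $\mu$ does not have the SRLP.

Finally, if $\sum_nn\theta_n\mu^{*n}(e)9^{-n}$ were finite, we would have $\partial_y^2V_y(e)=O(\Theta(y))$. This contradicts \eqref{eq:alternate} at $y=\epsilon_k$.
\end{proof}

\end{document}
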